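# The maximum intersecting sets of all finite 2-transitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every maximum intersecting set in every finite 2-transitive permutation group. If the derangements generate the group, these sets are the cosets of the stabilizer of a point or of a block of an invariant symmetric design. Otherwise they arise by choosing a star independently in each coset of the subgroup generated by the derangements. This classifies the 2-transitive groups with the strict Erdős–Ko–Rado property.

## 1. Introduction

Let $G$ be a 2-transitive group on a set $\Omega$ of size $n$. A subset of $G$ is *intersecting* if any two of its elements agree at some point. A *star* is a set $\{g:gx=y\}$. The group is *strict-EKR* if all its maximum intersecting sets are stars. A *derangement* is an element with no fixed point.

**Previous results.** There are two general theorems, both of which we use.

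* Maximum intersecting sets have size $|G|/n$ (Meagher–Spiga–Tiep [MST]).
* Their indicator functions are linear combinations of indicators of stars (Meagher–Sin [MS]).

The sets themselves were known only for particular groups:

* 3-transitive groups, by work of Cameron–Ku, Larose–Malvenuto, Ku–Wong, Meagher–Spiga and Ahmadi–Meagher, completed by Pantangi [P];
* $\mathrm{PSL}(2,q)$, by Long–Plaza–Sin–Xiang [LPSX];
* $\mathrm{PGL}(d,q)$, by Spiga [S];
* Frobenius groups and some groups of small degree (see [AM]).

Meagher [M] records the case $\mathrm{PSU}(3,q)$ as open. Meagher and Sin observe that, when the derangements generate $G$, all known maximum intersecting sets are cosets of subgroups. We prove that this always holds, and we solve the whole classification problem.

A *symmetric design* will mean a 2-design on $\Omega$ with $n$ blocks of size $k$, where $2\le k\le n-2$. Its automorphisms fix equally many points and blocks. So if $G$ preserves it, the *block stars* $\{g:gB=B'\}$ are intersecting sets of size $|G|/n$.

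**Theorem 1.** *Let $G$ be a finite 2-transitive group and let $D$ be the subgroup generated by its derangements.*

1. *If $D=G$, the maximum intersecting sets are exactly the stars and the block stars of $G$-invariant symmetric designs.*
2. *If $D\ne G$, they are exactly the sets $\bigcup_{C\in G/D}(C\cap S_C)$, where the $S_C$ are arbitrary stars.*

**Corollary 2.** *For $n\ge4$, the group $G$ is strict-EKR if and only if it is generated by its derangements and is none of the following:*

* *a group with socle $\mathrm{PSL}(d,q)$, $d\ge3$, acting on projective points;*
* *$\mathrm{PSL}(2,11)$, $A_7$ or $HS$, of degree $11$, $15$ or $176$ respectively;*
* *an affine subgroup of $2^{2m}{:}\mathrm{Sp}(2m,2)$, $m\ge2$.*

*In particular, the simple unitary, Suzuki, Ree and symplectic 2-transitive groups, and $Co_3$, are strict-EKR.*

**Method.** We adapt the strategy of Asgarli, Csajbók and Yip [ACY] for intersecting families of polynomials. They slice a maximum family along cosets and show that the slices are stars. They then synchronize the centres using spanning theorems for nonvanishing polynomials. Here derangements replace nonvanishing polynomials, and Theorem 1(2) is the analogue of their classification in even characteristic. Sections 3 and 4 slice and synchronize, and Section 5 proves a spanning theorem. Section 6 reduces pairwise intersection to 3-wise intersection, which, as in [ACY], is much more rigid.

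Like [MST, MS], we use the classification of finite 2-transitive groups.

## 2. Preliminaries

Throughout, $F$ is a maximum intersecting set and $f$ is its indicator. Translates of $F$, and $F^{-1}$, are also maximum intersecting sets. We therefore assume $1\in F$.

Let $V\subset\mathbb R^\Omega$ be the sum-zero subspace. It affords an absolutely irreducible representation $\rho$ with character $\psi=\mathrm{fix}-1$. Put $\langle A,B\rangle=\operatorname{tr}(AB^{\mathsf T})$ and $T=|F|^{-1}\sum_{g\in F}\rho(g)$. By [MST, MS] and Fourier inversion,
$$f(g)=\frac1n+\frac{n-1}{n}\langle T,\rho(g)\rangle.\tag{1}$$

**Lemma 3.**

(a) *$\langle T,\rho(g)\rangle$ equals $1$ on $F$ and $-1/(n-1)$ off $F$. Hence $\|T\|=\operatorname{tr}T=1$.*

(b) *For a conjugacy class $C$, the number $|F\cap gC|$ is determined by $C$ and $f(g)$, by the same formula as for a star.*

(c) *If $K\le G$ is transitive, then $|F\cap gK|=|K|/n$.*

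(d) *If $F$ does not generate $G$, then $F$ is the stabilizer of a point or of a block of an invariant symmetric design.*

(e) *If $K\le G$ is 2-transitive and $F\cap K$ does not generate $K$, then $F$ does not generate $G$.*

*Proof.* Parts (a)–(c) follow from (1), since $\rho$ sums to a scalar over $C$ and to zero over $K$.

(d) By (c), $\langle F\rangle$ is intransitive. Let $X$ be one of its orbits, and let $v$ be the normalized projection of $1_X$ to $V$. Then $Tv=v$, so $\|T\|=1$ gives $T=vv^{\mathsf T}$. By (a), $F$ is the stabilizer of $X$. The $n$ images of $X$ form a symmetric design unless $|X|\in\{1,n-1\}$.

(e) The set $F\cap K$ is maximum in $K$. It has the same matrix $T$, because $\rho(K)$ spans $\operatorname{End}V$. So $Tv=v$ for some unit vector $v$, and then every element of $F$ fixes $v$. ∎

## 3. Unitary, Suzuki and Ree groups

Let $G$ be $\mathrm{PSU}(3,q)$ with $q\ge3$, $\mathrm{Sz}(q)$ with $q\ge8$, or $\mathrm{Ree}(q)$ with $q\ge27$. Let $p$ be the characteristic. We show that $F$ does not generate $G$.

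### 3.1 Standard facts

Put $d=\gcd(3,q+1)$.

| $G$ | $n$ | $\mathbb F$ | $\theta$ | $H$ | $M$ | $r$ |
|---|---|---|---|---|---|---|
| PSU | $q^3+1$ | $\mathbb F_{q^2}$ | $q$ | $(\mathbb F^\times)^d$ | $(q^2-q+1)/d$ | $\frac{q-2}{q-1}$ |
| Sz | $q^2+1$ | $\mathbb F_q$ | $\sqrt{2q}$ | $\mathbb F^\times$ | $q-\theta+1$ | $\frac{q-2}{q-1}$ |
| Ree | $q^3+1$ | $\mathbb F_q$ | $\sqrt{3q}$ | $\mathbb F^\times$ | $q-\theta+1$ | $\frac{q-3}{q-1}$ |

The set $\Omega\setminus\{x\}$ can be identified with a $p$-group $U$ so that $G_x=\{z\mapsto u\,h_t(z):u\in U,\ t\in H\}$. For the Ree groups [DW], $U=\mathbb F^3$ with
$$(a,b,c)(a',b',c')=(a+a',\ b+b'+a{a'}^{\theta},\ c+c'+ab'-ba'-a{a'}^{\theta+1}),$$
$$h_t(a,b,c)=(ta,\ t^{\theta+1}b,\ t^{\theta+2}c).$$
For the other two families, omit the third coordinate. In the unitary case also require $b+b^q=a^{q+1}$. These formulas show that exactly $r|H|$ elements of a two-point stabilizer fix no third point.

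The integer $M\ge5$ divides $n$. For each prime $\ell\mid M$, the *heart* of $\mathbb F_\ell^\Omega$ (sum-zero vectors modulo constants) is absolutely irreducible. Indeed, these are the Coxeter primes. In their Brauer trees the Steinberg character $\psi$ is joined only to the trivial character and to the exceptional vertex [B, G, H].

### 3.2 A congruence

Define $m(x,y)=|\{g\in F:gx=y\}|/|H|$. This matrix has all row and column sums equal to $n-1$, and (1) reads
$$n f(g)=\sum_x m(x,gx)-(n-2).\tag{2}$$
Summing (2) over a coset of $U\le G_x$ mapping $x$ to $y$ shows that this coset contains exactly $m(x,y)$ elements of $F$. So $m$ is an integer matrix. Averaging (2) over $F$ gives
$$\sum_{x,y}m^2=2(n-1)^2,\qquad \sum_{x,y}m(m-1)=(n-1)(n-2).\tag{3}$$

**Lemma 4.** *Modulo $M$, the difference $m(x,y)-m(x',y)$ is independent of $y$.*

*Proof.* Let $\Lambda$ be the lattice of integer matrices whose row and column sums are all equal. It has rank $(n-1)^2+1$. We claim that the permutation matrices of $G$ span a sublattice of index prime to $M$. It suffices to show, for each prime $\ell\mid M$, that their span $\mathcal A$ over $\mathbb F_\ell$ has dimension at least $(n-1)^2+1$.

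By the density theorem and lifting of idempotents, $\mathcal A$ contains an idempotent $e$ acting as $1$ on the heart and as $0$ on the two trivial composition factors. Its image $E$ complements $\langle\mathbf1\rangle$ in the sum-zero space, its kernel has the form $\langle\mathbf1,z\rangle$, and $e\mathcal Ae=\operatorname{End}E$.

Neither the image nor the kernel is a submodule. Otherwise the perfect group $G$ would act trivially on a 2-dimensional quotient or submodule, contradicting transitivity. So $e\mathcal A(1-e)$ and $(1-e)\mathcal Ae$ are nonzero. Being $\operatorname{End}E$-modules, they contain all maps $\langle z\rangle\to E$ and $E\to\langle\mathbf1\rangle$ respectively. Their products include $z\mapsto\mathbf1$, which is independent of $1-e$. Thus $\dim\mathcal A\ge(n-2)^2+2(n-2)+2$, proving the claim.

Consequently, some multiple of $E_{xy}+E_{x'y'}-E_{xy'}-E_{x'y}$ by an integer prime to $M$ is an integer combination of permutation matrices of $G$. The coefficients sum to zero. Now apply (2) modulo $M$. ∎

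**Lemma 5.** *There are unique sets $X,Y\subset\Omega$, of sizes $k,k'<n/2$, such that*
$$m(x,y)=1-1_X(x)-1_Y(y)+M\,C(x,y)\tag{4}$$
*with $C$ a nonnegative integer matrix. Moreover $k\equiv k'\equiv1\pmod M$.*

*Proof.* Suppose two rows differ by $c$ modulo $M$, where $0<c<M$. Their entrywise differences $\delta$ sum to zero and satisfy $(\delta-c)(\delta-c+M)\ge0$. So their squared distance is at least $nc(M-c)\ge4n$.

By (3), the squared distances over all ordered pairs of rows sum to $2n(n-1)^2$. Hence fewer than $n^2/2$ ordered pairs are incongruent, and one congruence class contains more than half the rows. Call its complement $X$. Define $Y$ likewise for columns.

Each row has constant residue on $Y^c$. This residue is $0$ or $1$, because the row sum is $n-1$. The same holds for columns on $X^c$. Note also that
$$m(m-1)\ge(M-1)(m-\varepsilon),\tag{5}$$
where $\varepsilon=0$ if $m\equiv0$, and $\varepsilon=1$ if $m\equiv\pm1$.

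If the residue on $X^c\times Y^c$ were $0$, summing (5) over the rows in $X^c$ would give
$$\sum m(m-1)\ge4(n-k)(n-1-k')\ge n^2-1,$$
contradicting (3). So this residue is $1$, which gives (4). Row and column sums give the congruences for $k$ and $k'$. ∎

### 3.3 Small slices are stars

**Lemma 6.** *If $m(x,x)=1$, then $F\cap G_x$ is a two-point stabilizer.*

*Proof.* The slice consists of maps $z\mapsto\varphi(t)h_t(z)$, one for each $t\in H$, and $\varphi(1)=1$. Since $n\equiv1\pmod p$, equation (2) expresses $f|_{G_x}$ modulo $p$ as a combination of indicators of the conditions $gz=z'$, with $z,z'\in U$. (Constants are sums of such indicators.) Hence there are $c_{z,z'}\in\mathbb F_p$ such that, for every function $\xi:U\to\mathbb F$,
$$\xi(\varphi(t))=\sum_{z,z'}c_{z,z'}\,\xi\bigl(z'h_t(z^{-1})\bigr).\tag{6}$$

Take $\xi_1=a$, $\xi_2=b$ and, for Ree groups, $\xi_3=c+ab$. Then $\xi_i\circ h_t=t^{w_i}\xi_i$, where $w_1=1$, $w_2=\theta+1$ and $w_3=\theta+2$. By the group law, $\xi_i(u\,h_t(u'))$ involves only the powers $t^s$ with $s\in\{0,w_i\}\cup S_i$, where
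$$S_1=\varnothing,\qquad S_2=\{\theta\},\qquad S_3=\{\theta,\theta+1\}.$$
By homogeneity, $\xi_i((u\,h_t(u'))^{-1})$ involves only the exponents $\{0,w_i\}\cup(w_i-S_i)$. For our values of $q$, the sets $S_i$ and $w_i-S_i$ are disjoint modulo $|H|$.

Let $U_i$ be the subgroup on which $\xi_1,\dots,\xi_{i-1}$ vanish. The function $\xi_i$ is additive on $U_i$. Suppose $\varphi(H)\subseteq U_i$, so that $\xi_i(\varphi(t)^{-1})=-\xi_i(\varphi(t))$. Apply (6) to both $\xi_i(u)$ and $\xi_i(u^{-1})$. Linear independence of characters, together with $\varphi(1)=1$, gives
$$\xi_i(\varphi(t))=\alpha(1-t^{w_i}).$$

We have $\alpha=\xi_i(u)$ for some $u\in U_i$. This is clear except for $i=2$ in the unitary case. There $\xi_2(U_2)$ is an $\mathbb F_q$-space, and $1-t^{q+1}\in\mathbb F_q^\times$ for some $t\in H$.

Conjugating by $u$ replaces $\varphi(t)$ by $u^{-1}\varphi(t)h_t(u)\in U_{i+1}$. After at most three steps, $\varphi$ is trivial. ∎

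### 3.4 Synchronization

We prove that $X=Y$. Applied to each $g^{-1}F$ with $g\in F$, this gives $gX=Y=X$. Thus $F$ lies in a proper subgroup, as required.

Suppose $X\ne Y$. Replacing $F$ by $F^{-1}$ if necessary, assume $k\ge k'$. Choose $z\in X\setminus Y$, and put
$$\mu=m(z,z),\qquad \eta=\operatorname{tr}C=\frac{n-2+k+k'}{M}.$$
All diagonal entries of $m$ are positive, so $C(x,x)\ge1$ for $x\in X$. Hence $\mu=M\,C(z,z)\ge M$ and $k\le\eta$. Row $z$ of $C$ sums to $(n-1+k')/M$, and column $z$ sums to $(k-1)/M$. Therefore
$$M<k\le\eta\le\frac{n-2}{M-2}.\tag{7}$$

At least $n-\eta$ points satisfy $m(x,x)=1$, and none of them lies in $X$. By Lemma 6, each belongs to a pair of points whose pointwise stabilizer lies in $F$. Let $\mathcal P$ be the set of these pairs, and let $\tau$ count those avoiding $z$.

At most $\mu$ pairs contain $z$. Indeed, take a coset $Uh_t\subset G_z$ such that $h_t$ fixes only the identity of $U$. The stabilizers of these pairs meet that coset in distinct elements of $F$. It follows that $2\tau\ge n-\eta-\mu$.

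In the stabilizers of the $\tau$ pairs, consider the elements having exactly two fixed points. They form an inverse-closed subset of $F$ of size $r|H|\tau$, and they all move $z$. Thus
$$r\tau\le\sum_{w\ne z}\min\{m(z,w),m(w,z)\}.$$
Here $m(z,w)\le M\,C(z,w)$ and $m(w,z)\le1+M\,C(w,z)$. For integers $a,b\ge0$ we have $\min(Ma,1+Mb)\le a+(M-1)b$. Consequently
$$r\tau\le\eta+(1-2/M)(k-1)-\mu,\tag{8}$$
and so
$$\tfrac r2(n-\eta)\le\eta+(1-2/M)(k-1)-(1-\tfrac r2)M.\tag{9}$$

The right side of (9) is less than $2\eta$. With (7), this yields $r(M-3)<4$. Since $r\ge1/2$, we get $M<11$. Three groups remain.

* **$\mathrm{PSU}(3,3)$.** Here $(n,M)=(28,7)$, contradicting (7).
* **$\mathrm{PSU}(3,5)$.** Here $(n,M,r)=(126,7,3/4)$, so $\eta\le24$ and $k\le22$. The left side of (9) exceeds $38$, while the right side is less than $35$.
* **$\mathrm{Sz}(8)$.** Here $(n,M,r)=(65,5,6/7)$ and $k\le21$. If $k\le11$, then $\eta\le17$, and (9) gives $144/7\le141/7$. So $k\in\{16,21\}$.

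  Summing (5) over all entries gives $65(k+k'-1)-2kk'\le1008$. This forces $(k,k',\eta)=(16,1,16)$. Now $|\mathcal P|\ge25$, and each pair contains at most one point of $X$. Since $|X\setminus Y|\ge15$, we can choose $z$ with $\tau\ge\lceil 25\cdot14/15\rceil=24$. Then (8) gives $144/7\le20$.

Each case is contradictory, so $X=Y$.

## 4. Affine groups

Let $G=A\rtimes H$, where $A$ is an $\mathbb F_p$-space. Then $H$ is transitive on the nonzero vectors of the dual space $U=A^*$. Put $N=\langle H_u:0\ne u\in U\rangle$. A coset $Ah$ contains a derangement exactly when $h$ has eigenvalue $1$, so $D=A\rtimes N$.

**Lemma 7.** *Let $W$ be an $\mathbb F_pH$-module. Let $w:U\to W$ be additive, with $w(u)$ fixed by $H_u$ for every $u$. If $w(u_0)=0$ for some $u_0\ne0$, then $N$ fixes $w(U)$ pointwise.*

*Proof.* Write $u'=u+u_0$. Then $w(u)$ is fixed by both $H_u$ and $H_{u'}$.

It suffices to find an $\mathbb F_p$-irreducible subgroup $S\trianglelefteq H$ fixing $w(U)$ pointwise. For then $SH_u$ fixes $w(v)$ for every $v$ in the $S$-orbit of $u$, and that orbit spans $U$.

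By Hering's theorem [L, Appendix 1], one of the following six cases holds.

**(i) $H\le\Gamma\mathrm L(1,q)$ and $U=\mathbb F_q$.** Assume $u_0=1$. For some subfield $\mathbb F_s$, the group $H_u$ is generated by $x\mapsto u^{1-s}x^s$. Thus $N=ZH_u$ for every $u\ne0$, where $Z$ is the group of scalars $a^{s-1}$.

Extend scalars and decompose $w=\sum w_\chi$ according to the characters of $Z$. If $\chi\ne1$ and $w_\chi(u)\ne0$, then $u\ne0,-1$ and $\chi((1+1/u)^{s-1})=1$. Fewer than $q/2$ elements $u$ satisfy this. But a nonzero additive map is nonzero on at least $q/2$ elements. So $w_\chi=0$, and $Z$ fixes $w(U)$.

**(ii) $\dim_{\mathbb F_p}U=2$.** For $u\notin\langle u_0\rangle$, the line $u+\langle u_0\rangle$ meets every other 1-space. So $w(u)$ is fixed by $L=\langle H_v:v\notin\langle u_0\rangle\rangle$. If $L$ moves $\langle u_0\rangle$, then it contains $H_{u_0}$, and $L=N$. Otherwise the normal subgroup $N$ fixes one 1-space, hence all of them, and $N=1$.

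**(iii) $H\trianglerighteq S$, where $S$ is $\mathrm{SL}(a,q)$, $\mathrm{Sp}(2a,q)$ or $G_2(q)'$ ($q$ even) on its natural module, or $A_6$ or $A_7$ on $\mathbb F_2^4$.** We claim that $L=\langle S_u,S_{u'}\rangle$ equals $S$ for all $u$ outside a proper subspace. This suffices.

For $q=2$ the claim follows from primitivity on nonzero vectors. For $q>2$ it is enough that the $L$-orbit of $u'$ contain more than half the nonzero vectors. This holds for $\mathrm{SL}(a,q)$ with $a\ge3$, since $S_u$ is transitive on $U\setminus\mathbb F_qu$.

In the other cases $S$ preserves an alternating form $B$, and $S_u$ is transitive on $\{v:B(u,v)=c\}$ for each $c\ne0$. If $B(u,u_0)\ne0$, the orbit of $u'$ contains $u'+\mathbb F_qu$. It therefore contains every $v$ with $B(u',v)\ne0$.

**(iv) $H=\mathrm{SL}(2,13)$ and $|U|=3^6$.** The vector stabilizers are the 91 subgroups of order 3, each fixing eight nonzero vectors. Modulo the centre, two of them generate $A_4$, $13{:}3$ or the whole group. Each lies in four groups $A_4$ and two groups $13{:}3$, so it generates $H$ with at least $90-12-24=54$ others.

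By transitivity on differences, $\langle H_u,H_{u'}\rangle=H$ for at least $54\cdot8>3^5$ vectors $u$. These span $U$.

**(v) $H\trianglerighteq S=\mathrm{SL}(2,5)$ and $U=\mathbb F_9^2$.** The stabilizers in $S$ are its ten subgroups of order 3, each fixing eight nonzero vectors. The pairs generating $S$ form the Petersen graph. So exactly 24 vectors $u\notin\mathbb F_3u_0$ satisfy $\langle S_u,S_{u'}\rangle=S$.

The graph has no triangle, so these vectors meet at least 12 cosets of $\mathbb F_3u_0$. Thus $S$ fixes $w(u)$ for at least $36>3^3$ vectors $u$, which span $U$.

**(vi) $H\trianglerighteq S=2^{1+4}_-$ and $|U|=3^4$.** The fixed spaces of the ten noncentral involutions of $S$ partition the nonzero vectors. Any two of these involutions generate a group containing $-1$. Decompose $W$ under $S$.

The component of $w$ on which $-1$ acts as negation vanishes outside the fixed space containing $u_0$, and hence everywhere. A nontrivial linear character $\chi$ satisfies $\chi(\pm t)=-1$ for some noncentral involution $t$. So $w_\chi$ vanishes on the fixed spaces of $t$ and $-t$, which span $U$. Thus $S$ fixes $w(U)$. ∎

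**Proposition 8.** *For affine $G$, the set $F\cap D$ is a subgroup. If $D\ne G$, it is a point stabilizer of $D$.*

*Proof.* By Lemma 3(c), $F=\{x\mapsto hx+\varphi(h):h\in H\}$ with $\varphi(1)=0$. The intersecting condition is the linear condition
$$\varphi(h)-\varphi(h')\in\operatorname{Im}(h-h').$$
Equivalently, $u\circ\varphi$ is invariant under left multiplication by $H_u$ for each $u\in U$.

Fix $u_0\ne0$ and $g\in H_{u_0}$. The function $\Delta(h)=g^{-1}\varphi(gh)-\varphi(h)$ satisfies the same condition, and $u_0\circ\Delta=0$. Apply Lemma 7 to $w(u)=u\circ\Delta\in\mathbb F_p^H$. It shows that $\Delta$ is constant on $N$, so
$$\varphi(gh)=\varphi(g)+g\varphi(h)\qquad(h\in N).$$
Such elements $g$ generate $N$. Hence $\varphi|_N$ is a cocycle and $F\cap D$ is a subgroup.

If $N\ne H$, then $N$ is intransitive on nonzero vectors. This excludes (iii) and (iv). In (ii) it forces $p\nmid|H|$, since otherwise $N\ge\mathrm{SL}(2,p)$. In (i), (v) and (vi), $N$ is trivial or contains a nontrivial normal group of scalars. In every case $H^1(N,A)=0$, so $F\cap D$ fixes a point. ∎

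## 5. The groups $HS$ and $Co_3$

Here $n=176$ or $276$. Let $\mathcal C$ be the set of elements of order $11$ or $23$ respectively. They are all derangements.

**Lemma 9.** *No nonzero skew-symmetric operator on $V$ is orthogonal to $\rho(\mathcal C)$.*

*Proof.* Inner products in the ATLAS character tables [At] give the following constituents, listed by degree. For $HS$,
$$\begin{aligned}S^2V&=1+77+154+3\cdot175+2\cdot693+825+896+\overline{896}\\&\qquad+1056+1386+1408+1750+2\cdot2520,\\ \Lambda^2V&=231+693+1386+1925+2\cdot2520+2750+3200.\end{aligned}$$
For $Co_3$,
$$S^2V=1+2\cdot275+5544+8855+23000,\qquad\Lambda^2V=253+5544+31878.$$

Let $\sigma$ be the mean of $\psi(u^{-1}v)^2$ over $u,v\in\mathcal C$. Then $\sigma=\sum_\chi\langle\psi^2,\chi\rangle\,|a_\chi|^2/\chi(1)$, where $a_\chi$ is the mean of $\chi$ on $\mathcal C$. For the constituents above, $a_\chi$ is $0$ if the relevant prime divides $\chi(1)$, is $-1/2$ in degree $896$, and is $\pm1$ otherwise. So, respectively,
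$$\sigma=1+\tfrac3{175}+\tfrac1{1792}+\tfrac1{1750}+\tfrac4{2520}+\tfrac1{3200},\qquad \sigma=1+\tfrac2{275}+\tfrac2{5544}.$$

The Gram matrix $\Gamma=(\psi(u^{-1}v))$ of $\rho(\mathcal C)$ has rank at least $(\operatorname{tr}\Gamma)^2/\|\Gamma\|^2=(n-1)^2/\sigma$. Hence the $G$-module $\rho(\mathcal C)^\perp\subset\operatorname{End}V$ has dimension at most $(n-1)^2(\sigma-1)<620$. It remains only to exclude the constituent of degree $231$ or $253$.

That constituent is $\Lambda^2W$, where $W=\mathbb R^e$ with $e=22$ or $23$. The group permutes $n$ equiangular lines in $W$, spanned by unit vectors $w_x$ with inner products $\pm1/5$ [T]. Put $P_x=w_xw_x^{\mathsf T}$, so that $\sum P_x=(n/e)I$.

Fix $u\in\mathcal C$. Up to adding a scalar matrix, the equivariant map $(a_{yx})\mapsto\sum a_{yx}P_yP_x$ sends $\rho(u)$ to
$$\sum_xP_{ux}P_x=\tfrac15uR,\qquad\text{where } R=\sum_x\varepsilon_xP_x,\quad\varepsilon_x=5\langle uw_x,w_x\rangle=\pm1.$$
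The symmetric matrix $R$ commutes with $u$, so the skew part of this image is $(u-u^{-1})R/10$.

We have $\|R\|^2\ge24n/25$, and $R$ has operator norm at most $n/e$. So $R$ has rank greater than $2$ for $HS$, and greater than $1$ for $Co_3$. But $u$ has trace zero on $W$, so $\ker(u-u^{-1})$ has dimension $2$ or $1$ respectively. The skew part is therefore nonzero, and $\rho(u)$ is not orthogonal to the constituent $\Lambda^2W$. ∎

By Lemma 3(a), $T-T^{\mathsf T}$ is orthogonal to $\rho(\mathcal C)$, so $T$ is symmetric. The same applies to $g^{-1}F$ for each $g\in F$, giving $\rho(g)^{-1}T=T\rho(g)$. Multiplying these equal matrices in both orders gives $T^2=\rho(g)^{-1}T^2\rho(g)$.

If $F$ generated $G$, Schur's lemma would give $T^2=I/(n-1)$. Then $\operatorname{tr}T=1$ would make $n-1$ a square, which it is not. So $F$ does not generate $G$.

## 6. From pairwise to 3-wise intersection

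Let $G$ be $\mathrm{PSL}(d,q)$ with $d\ge3$, $A_7<\mathrm{GL}(4,2)$, or $\mathrm{PSL}(2,11)$ of degree 11. Then $G$ preserves a symmetric $(n,k,\lambda)$-design with $k,n-k\ge3$ and $n\ge7$. Its blocks are the hyperplanes or, in the last case, the translates of $\{1,3,4,5,9\}\subset\mathbb Z_{11}$.

Let $\nu(x_1,x_2,x_3)$ count the blocks containing $x_1,x_2,x_3$. In each case $G$ has two orbits on ordered triples of distinct points, and $\nu$ distinguishes them.

**Lemma 10.** *Any $u,v\in F$ have a common fixed point or a common fixed block.*

*Proof.* Define the symmetric function
$$t(g_1,g_2,g_3)=\sum_{a,b\in G}\ \prod_{i=1}^3f(ag_ib).$$
Since $f$ is a combination of stars, $t$ is a combination of sums
$$\sum_{x\in\Omega^3}\alpha(x_1,x_2,x_3)\,\beta(g_1x_1,g_2x_2,g_3x_3)$$
with $\alpha,\beta$ invariant under $G$. The invariant functions are spanned by $1$, the indicators $[x_i=x_j]$ and $[x_1=x_2=x_3]$, and $\nu$. Expanding, and using $|gB\cap B'|=\lambda+(k-\lambda)[gB=B']$, we obtain for all $u,v\in G$
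$$\begin{aligned}t(1,u,v)={}&c_0+c_1\bigl(\mathrm{fix}\,u+\mathrm{fix}\,v+\mathrm{fix}(u^{-1}v)\bigr)+c_2\sum_x\nu(x,ux,vx)\\&+c_3\sum_y\nu(y,u^{-1}y,v^{-1}y)+c_4P+c_5P^*.\end{aligned}$$
Here $P$ and $P^*$ count the common fixed points and common fixed blocks of $u,v$. Since $t(1,u,v)>0$ for $u,v\in F$, it suffices to prove $c_0=c_1=c_2=c_3=0$.

Let $u$ be a derangement. Then $t=P=P^*=0$ for all $v$. So $\sum_xR(x,vx)=0$ for all $v\in G$, where
$$R(x,y)=c_0/n+c_1([y=x]+[y=ux])+c_2\nu(x,ux,y)+c_3\nu(y,u^{-1}y,x).$$
Since $u$ fixes no point or block, $R$ has constant row and column sums. By 2-transitivity it lies in the span of the permutation matrices of $G$. Hence $R=0$.

For $y\ne x,ux$, the pair $(\nu(x,ux,y),\nu(y,u^{-1}y,x))$ has four possible values. If three occur, then $c_0=c_2=c_3=0$, and then $c_1=0$.

In $\mathbb Z_{11}$, take $ux=x+1$, $x=0$ and $y=2,3,5$. These give three different values.

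In the projective cases, take $u$ irreducible: a generator of the norm-one Singer subgroup, or an element of order 5 in $A_7$. Fix $x$. Each of the two triples is collinear for at least one and at most $q-1$ points $y\ne x,ux$. They are never both collinear, since that would give a quadratic polynomial in $u$ annihilating a nonzero vector. As $n>2q$, three values occur. ∎

By Jordan's theorem, $G_x$ contains an element fixing only $x$. By Lemma 3(b), $F$ contains as many elements with exactly one fixed point as $G_x$ does. Each such element fixes a unique point $x$ and a unique block $B$, and Lemma 10 gives $F\subseteq G_x\cup G_B$.

The pairs $(x,B)$ so obtained are not all equal. Otherwise, by counting, every element fixing only $x$ would fix $B$. Conjugation would then show that $G_x$ fixes $B$. But the orbits of $G_x$ on blocks have sizes $k$ and $n-k$.

Take distinct pairs $(x,B)$ and $(x',B')$. If $x\ne x'$ and $B\ne B'$, then $F$ is covered by four subgroups, all containing $1$. This gives
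$$|F|<\left(\tfrac2{n-1}+\tfrac23\right)|F|\le|F|,$$
which is impossible.

By duality we may therefore assume $x=x'$. Then $F\subseteq G_x\cup(G_B\cap G_{B'})$, so $|G_x\setminus F|<|G|/(n(n-1))$. The group has at least $|G|/n$ derangements [CC]. By 2-transitivity, any $g\notin G_x$ therefore fails to intersect at least $|G|/(n(n-1))$ elements of $G_x$. Hence $F=G_x$. In the dual case, $F=G_B$.

For a 3-transitive group, the proof of Lemma 10 works with $\nu$ omitted and gives $t=c_4P$. Taking $u\in F$ with a unique fixed point $x$ then gives $F=G_x$. This recovers the result of [P].

## 7. Symplectic groups and $\mathrm{Ree}(3)$

### 7.1 The groups $\mathrm{Sp}(2m,2)$, $m\ge3$

Here $\Omega$ is the set of quadratic forms of one type polarizing to an alternating form $B$. The transvection $t_v$ sends $Q$ to $Q+(Q(v)+1)B(\cdot,v)$. So at most one transvection sends a given form to a given different form. By Lemma 3(b), each $g\notin F$ has at most one neighbour $gt_v$ in $F$.

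Suppose $g,gs,gt\in F$, where $s\ne t$ are transvections. Then $gts$ has the two neighbours $gt$ and $gs=gts\cdot sts$, so $gts\in F$. By induction on word length, $F$ contains $\langle t_v:v\in A\rangle$, where $A=\{v\ne0:t_v\in F\}$. By Lemma 3(b), $|A|$ equals the number of nonsingular vectors of a form $Q\in\Omega$. This number is even.

If $B(u,v)=1$, then $t_u,t_v,t_{u+v}$ generate $S_3$, and every form is fixed by one of them. Hence $\sum_{g\in S_3}\operatorname{sgn}(g)f(g)=0$, because this holds for stars. So at least one of $u,v,u+v$ lies in $A$. If two do, all three do.

Thus $\ell=1_A+Q$, with values in $\mathbb F_2$, is additive on nonorthogonal pairs. Put $\delta(u,v)=\ell(u)+\ell(v)+\ell(u+v)$. If $u,w\in v^\perp$ and $B(u,w)=1$, expanding $\ell(u+v+w)$ in two ways gives $\delta(u,v)=\delta(w,v)$.

The nonorthogonality graph on the nonzero vectors of $v^\perp/\langle v\rangle$ is connected. So is the orthogonality graph on all nonzero vectors. Therefore $\delta$ has a single value on all totally isotropic 2-spaces.

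If that value were $1$, then $A\cup\{0\}$ would be a subspace and $|A|$ would be odd. So $\ell$ is linear, and $1_A$ is a quadratic form polarizing to $B$. Its number of nonsingular vectors shows that it belongs to $\Omega$. For $m\ge3$ the orthogonal group is generated by its transvections, so $F$ is the stabilizer of this form.

### 7.2 The group $\mathrm{Ree}(3)$

Here $n=28$ and $D=\mathrm{PSL}(2,8)$ has index 3 [MS]. The derangements are the elements of order 7. The point stabilizers in $D$ are the dihedral groups of order 18, and $|F\cap D|=18$.

Each of the nine Borel subgroups $2^3{:}7$ is transitive, so each of its cosets contains two elements of $F$. These differ by an involution. Join two elements of $F\cap D$ when they differ by an involution. This graph is 9-regular. It has no triangle, since commuting involutions lie in the same Borel subgroup. By the equality case of Mantel's theorem, it is $K_{9,9}$.

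Every nonidentity element on the same side as $1$ has order 3 or 9, and is inverted by all nine involutions on the other side. The subgroup it generates has dihedral normalizer of order 18. Hence $F\cap D$ is this normalizer, a point stabilizer of $D$.

## 8. Proofs of the main results

*Proof of Theorem 1.* A finite 2-transitive group is affine or almost simple. Apart from $\mathrm{Ree}(3)$, an almost simple one has a 2-transitive socle and satisfies $D=G$ [MS].

By the list in [MS, Table 1], that socle is treated in Section 3, 5, 6 or 7.1, or is $\mathrm{PSL}(2,q)$ on the projective line with $q>3$ odd. The latter group is strict-EKR by [LPSX]. Part (1) now follows from Lemma 3(d,e) and Proposition 8.

Elements in different cosets of $D$ always intersect. So the maximum intersecting sets arise by choosing a maximum intersecting set independently in each coset. Part (2) follows from Proposition 8 and Section 7.2. ∎

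*Proof of Corollary 2.* By Kantor's classification [K], the listed groups are exactly the 2-transitive groups preserving a symmetric design. A block stabilizer fixes no point, so block stars are not stars. This settles the case $D=G$.

Suppose $D\ne G$. The transitive group $D$ has $s\ge n$ distinct stars, with equality only if it is regular. So $G$ has $s^{[G:D]}$ maximum intersecting sets, but at most $n^2$ stars. The strict-EKR property would force $|G|=2n$, and hence $n\le3$. ∎
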